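\documentclass[12pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{\bfseries Odd-cycle decompositions of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed odd $\ell$, the minimum degree that forces a $C_\ell$-decomposition of an $n$-vertex $C_\ell$-divisible graph is asymptotically $\ell n/(2\ell-2)$. We show that minimum degree $n/2$ is enough unless the graph has a vertex partition violating one explicit inequality. This holds for all odd $\ell$ with $C\le\ell\le n/C$, where $C$ is an absolute constant, and for $\ell>\sqrt{2n}$ our condition is both necessary and sufficient. In particular, throughout this range, a $C_\ell$-divisible graph with minimum degree at least $n/2$ has a $C_\ell$-decomposition if the least eigenvalue of its random walk is at least $-1+2/\ell$. The eigenvalue bound is best possible.
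\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$C_\ell$-decomposition} of a graph $G$ is a partition of its edge set into cycles of length $\ell$. It can exist only if $G$ is \emph{$C_\ell$-divisible}, meaning that all degrees are even and $\ell\mid e(G)$. The \emph{decomposition threshold} $\delta_{C_\ell}$ is the infimum of those $d$ for which every large $C_\ell$-divisible graph with $n$ vertices and minimum degree at least $dn$ has a $C_\ell$-decomposition.

Barber, K\"uhn, Lo and Osthus~\cite{BKLO} found this threshold for all even lengths. Taylor~\cite{Taylor} then showed that, for fixed even $\ell\ge8$ and large $n$, Dirac's condition $\delta(G)\ge n/2$ suffices. Odd lengths took longer. Upper bounds were given by Joos and K\"uhn~\cite{JK} and by Bryant, Dukes, Horsley, Maenhaut and Montgomery~\cite{BDHMM}. Delcourt and Postle~\cite{DP} settled the case $\ell=3$ by proving Nash-Williams' conjecture, and Granet and Horsley~\cite{GH} settled all odd $\ell\ge73$. The other lengths were dealt with by Hou, Hu and Wang~\cite{HHW} and, independently, by Granet, Horsley and Santrio~\cite{GHS}.

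\begin{theorem}[\cite{GHS,HHW}]\label{thm:known}
If $\ell\ge3$ is odd, then $\delta_{C_\ell}=\ell/(2\ell-2)$.
\end{theorem}

Kang, Methuku and Oviedo~\cite{KMO} have since proved that the same asymptotic thresholds govern decompositions of regular graphs into prescribed $2$-factors.

The threshold in Theorem~\ref{thm:known} exceeds $1/2$ because of nearly bipartite graphs. Let $(A,B,S)$ be a partition of $V(G)$, with empty parts allowed. An odd cycle that does not lie in $S$ uses an edge inside $A$ or $B$, or two edges leaving $S$. A $C_\ell$-decomposition therefore has at most $e(A)+e(B)+\frac12e(S,A\cup B)+e(S)/\ell$ cycles. Since it has exactly $e(G)/\ell$, we obtain the necessary condition
\begin{equation}\label{eq:necessary}
 e(A,B)\le(\ell-1)\bigl(e(A)+e(B)\bigr)+\frac{\ell-2}{2}\,e(S,A\cup B).
\end{equation}
The lower bound in Theorem~\ref{thm:known} comes from the case $S=\emptyset$.

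We prove that, for large $\ell$, such partitions are the only obstacles all the way down to minimum degree $n/2$. For a graph with even degrees, let $o(A,B,S)$ be the number of components $K$ of $G[S]$ for which the integer $e(K)+\frac12\bigl(e(K,A)-e(K,B)\bigr)$ is odd, and put
\[
 \sigma(A,B,S):=e(A)+e(B)+\tfrac12e(S,A\cup B)-o(A,B,S).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\ell$ be odd with $C\le\ell\le n/C$, and let $G$ be an $n$-vertex $C_\ell$-divisible graph with $\delta(G)\ge n/2$. If
\begin{equation}\label{eq:main}
 \sigma(A,B,S)\ge\frac{e(G)}{\ell}
 \qquad\text{for every partition $(A,B,S)$ with }|S|\le\frac{2n}{\ell},
\end{equation}
then $G$ has a $C_\ell$-decomposition. If $\ell>\sqrt{2n}$, then the converse also holds.
\end{theorem}

Some simpler sufficient conditions follow. We write $\lambda_{\min}(G)$ for the least eigenvalue of the transition matrix of the simple random walk on $G$.

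\begin{corollary}\label{cor:main}
For every $\eps>0$ there is $C$ with the following property. Let $\ell$ be odd with $C\le\ell\le n/C$, and let $G$ be an $n$-vertex $C_\ell$-divisible graph with $\delta(G)\ge n/2$. Each of the following conditions implies that $G$ has a $C_\ell$-decomposition.
\begin{enumerate}
\item[(i)] Every partition satisfies \eqref{eq:necessary} with $\frac{\ell-2}2$ replaced by $\frac{\ell-2}2-\eps$.
\item[(ii)] $\lambda_{\min}(G)\ge-1+2/\ell$.
\item[(iii)] $\delta(G)\ge\ell n/(2\ell-2)$.
\item[(iv)] Every cut of $G$ has at most $(1-1/\ell)e(G)-3n^2/\ell^2$ cross edges.
\end{enumerate}
\end{corollary}

Thus the necessary condition \eqref{eq:necessary} becomes sufficient after an arbitrarily small change to one coefficient. Part (iii) is the bound of Theorem~\ref{thm:known} with no error term and with lengths up to linear in $n$. By (iv), a graph with $\delta(G)\ge n/2$ needs only \emph{average} degree $(\ell/(2\ell-2)+7/\ell^2)n$. Our results do not cover odd lengths below the constant $C$, which we have not computed.

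The proof does not pass through fractional decompositions, and it is independent of Theorem~\ref{thm:known}. We first decompose most of $G$ into paths, prescribing only how many paths start and end at each vertex. K\"onig's edge-colouring theorem then closes all the paths into cycles at once, as in the classical routing argument for Clos networks (see~\cite{Benes}). When $G$ is nearly bipartite, every cycle must also be supplied with a short path that changes its parity. We count these paths with Tutte's factor theorem, and this is where $\sigma$ arises.

Section~\ref{sec:prelim} contains notation and standard tools. In Section~\ref{sec:linked} we prove a decomposition theorem for well-connected graphs with short paths attached. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}, and their sharpness is discussed in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

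We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number between disjoint sets $X$ and $Y$. The \emph{length} of a path or walk is its number of edges. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

Fix $n$. Let $\Gamma$ be a nonempty graph on at most $n$ vertices, whose vertex set is divided into $q\in\{1,2\}$ \emph{classes}. If $q=2$, we require every edge to join the two classes. We say that $\Gamma$ is \emph{$c$-linked through} $Y\subseteq V(\Gamma)$ if every vertex has at least $cn$ neighbours in $Y$, and any two vertices of the same class are joined by at least $cn^5$ walks of length $6$ with interior in $Y$. When $Y=V(\Gamma)$, we simply say that $\Gamma$ is \emph{$c$-linked}. Deleting at most $\theta n$ vertices and the edges of a subgraph of maximum degree at most $\theta n$ lowers $c$ by at most $11\theta$. We use this without further comment.

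A family of paths of positive length is \emph{$\eta$-attached} to $\Gamma$ if the paths are edge-disjoint from each other and from $\Gamma$, all their ends lie in $V(\Gamma)$, and no vertex is an end of more than $\eta n$ of them. Their interior vertices may lie inside or outside $V(\Gamma)$. When $q=2$, such a path is a \emph{switch} if it has odd length and ends in the same class, or even length and ends in different classes. Extending a path by an edge of $\Gamma$ does not affect whether it is a switch.

We use the theorems of Hall and K\"onig, McDiarmid's bounded differences inequality and the symmetric Local Lemma. We also use the following Chernoff bound~\cite[Section~2.1]{JLR}. If $X$ is hypergeometric or is a sum of independent indicator variables, then
\begin{equation}\label{eq:chernoff}
 \mathbb P(X\ge b)\le e^{-b}\qquad\text{for every }b\ge7\,\mathbb EX.
\end{equation}
Our last tool is the deficiency form of Tutte's factor theorem. Here $f(X):=\sum_{v\in X}f(v)$.

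\begin{lemma}[Tutte; see {\cite[Chapter~33]{Schrijver}}]\label{lem:tutte}
For every graph $H$ and every $f:V(H)\to\mathbb Z$, there are a spanning subgraph $F$ of $H$ and a partition $(A_0,B_0,S)$ of $V(H)$ such that
\[
 \sum_{v}|f(v)-d_F(v)|=f(B_0)-f(A_0)-2e_H(B_0)-e_H(B_0,S)+o,
\]
where $o$ is the number of components $K$ of $H[S]$ with $f(K)+e_H(K,B_0)$ odd.
\end{lemma}

For $f\ge0$ this is the min--max formula for a largest subgraph $F$ with $d_F\le f$. In general, apply that formula to the vertices with $f(v)\ge0$ and add the other vertices to $A_0$.

\section{Decompositions of linked graphs}\label{sec:linked}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:linked}
Let $1/\ell,\ell/n\ll\eta\ll c$ with $\ell$ odd. Let $G$ be a $C_\ell$-divisible graph on at most $n$ vertices which is the union of a $c$-linked graph $\Gamma$ and an $\eta$-attached family $\cP$ of paths of length at most $10$. If $\Gamma$ has two classes, suppose that $\cP$ contains at least $e(G)/\ell$ switches. Then $G$ has a $C_\ell$-decomposition.
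\end{theorem}

We begin with two greedy lemmas. A \emph{request} asks for a path of a given length $j\ge6$ between two given distinct vertices of $\Gamma$. If $q=2$, then $j$ must be even exactly when these vertices are in the same class. A \emph{chain} from $x_0$ to $x_3$ is a graph on ten vertices formed by three $4$-cycles $x_{i-1}a_ix_ib_i$, $i=1,2,3$. Its vertices other than $x_0,x_3$ are \emph{interior}.

\begin{lemma}\label{lem:connect}
Let $1/n\ll\eta\ll c$, and let $\Gamma$ be $c$-linked through $Y$. Consider a list of requests, each of length at most $\eta n$ and of total length at most $\eta n^2$, in which every vertex is an end at most $\eta n$ times. The requests can be served one by one by edge-disjoint paths with interior in $Y$, whose union has maximum degree at most $10\sqrt\eta\,n$. Just before each path is chosen, we may name at most $\sqrt\eta\,n$ vertices for its interior to avoid. If all lengths are $6$, the same holds with chains in place of paths.
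\end{lemma}

\begin{proof}
We also avoid the vertices that have already been interior at least $\sqrt\eta\,n$ times, of which there are at most $2\sqrt\eta\,n$. This keeps the maximum degree at most $2\eta n+4(\sqrt\eta\,n+1)$. To serve a request of length $j$ between $u$ and $v$, delete the used edges and all avoided vertices other than $u,v$. What remains is $(c/2)$-linked through the rest of $Y$. Greedily take a path of length $j-6$ from $u$ that continues in $Y$ and misses $v$. Of the walks of length $6$ through $Y$ from its end to $v$, at least $cn^5/3$ complete it to a path.

If $j=6$, then some pair $x_1,x_2$ lies on at least $cn^3/3$ of these paths $ua_1x_1a_2x_2a_3v$. Each $a_i$ then has at least $cn/3$ possible values, which gives a chain.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $1/\ell,\ell/n\ll\eta\ll\beta\ll c$ with $\ell$ odd, and let $m$ be an integer with $\beta n^2/\ell\le m\le2\beta n^2/\ell$. Let $\cP$ be $\eta$-attached to a $c$-linked graph $\Gamma$. Suppose that each $P\in\cP$ has a \emph{territory} $\widehat P\supseteq V(P)$ of at most $20$ vertices, and that every vertex lies in at most $n$ territories. If $q=2$, suppose that the number of switches is at least $m$ and has the parity of $m$. Then there are $m$ edge-disjoint $\ell$-cycles such that
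\begin{enumerate}
\item[(a)] each $P\in\cP$ lies on one of the cycles, and that cycle misses $\widehat P\setminus V(P)$;
\item[(b)] paths on the same cycle have disjoint territories;
\item[(c)] the other edges of the cycles form a subgraph of $\Gamma$ of maximum degree at most $15\sqrt\beta\,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We distribute the paths among $m$ bins. Note that $m>100n$, while a territory meets at most $20n$ others. If $q=2$, we can therefore form pairs of switches with disjoint territories until exactly $m$ switches are unpaired. Put one of these in each bin.

Insert the pairs and all the other paths one item at a time. For each item, choose a bin that has fewer than $\ell/200$ items and whose territories miss those of the item. The first condition excludes at most $100\eta n^2/\ell<m/2$ bins and the second at most $40n<m/2$, so this is possible. If $q=1$ and a bin is still empty, give it two distinct one-vertex paths. Spreading these evenly over $V(\Gamma)$ uses each vertex at most $\eta n$ times.

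Join the paths of each bin cyclically by requests of length $6$ or $7$. The paths and requests of a bin have total length at most $26(\ell/100+2)<\ell$. If $q=2$, this total is odd, because the bin has an odd number of switches. Hence we may lengthen one request to make the total exactly $\ell$. Apply Lemma~\ref{lem:connect} with $2\beta$ in place of $\eta$, making each new path avoid the territories and the earlier paths of its bin. These comprise at most $2\ell$ vertices.
\end{proof}

The next lemma is a version for paths of a theorem of Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT} on equitable edge-colourings. The idea of controlling conflicts by the Local Lemma is taken from their work.

\begin{lemma}\label{lem:layers}
Let $1/t\ll1/M,1/\kappa\le1$. Let $F_1,\dots,F_M$ be arc-disjoint spanning subgraphs of an oriented graph, with $d^-_{F_i}(v)=d^+_{F_{i+1}}(v)$ for all $v$ and all $i<M$. Suppose that all their nonzero in- and out-degrees lie in $[t,\kappa t]$. Then their union decomposes into directed paths of length $M$, each with its $i$th arc in $F_i$ for all $i$.
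\end{lemma}

\begin{proof}
Put $b_i:=(35\kappa)^i\sqrt t$. By induction on $i$, we decompose $F_1\cup\dots\cup F_i$ into such paths of length $i$ so that, for all $x\ne v$, at most $b_i$ of the paths ending at $v$ contain $x$. The case $i=1$ is trivial.

At each vertex $v$ where paths end, form a balanced bipartite graph between these paths and the arcs $vw$ of $F_{i+1}$, joining a path to $vw$ if it misses $w$. Every vertex of this graph has at most $\max\{M,b_i\}\le t/4$ non-neighbours on the other side. By Hall's theorem, it has at least $t/4$ edge-disjoint perfect matchings. Choose one of them uniformly, independently for each $v$, and extend the paths accordingly.

For $x\ne w$, the number of new paths that end at $w$ and contain $x$ is a sum of independent indicators, one for each arc $vw$. Those with $v\ne x$ have mean at most $4b_i/t$, so the sum has mean at most $5\kappa b_i$. By \eqref{eq:chernoff}, it exceeds $b_{i+1}$ with probability at most $e^{-\sqrt t}$. For each $w$, at most $M(\kappa t)^2$ vertices $x$ can give a nonzero sum. Each of the resulting events shares a random choice with at most $M(\kappa t)^4$ others, so the Local Lemma applies.
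\end{proof}

We now prove Theorem~\ref{thm:linked}. Most cycles will be assembled from a sparse frame, built in Step~3, and paths supplied by Lemma~\ref{lem:layers}. The other cycles come from Lemma~\ref{lem:cover}. They cover the awkward edges and allow us to correct degrees.

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
Choose constants, with $M$ an even integer, such that
\[
 1/\ell,\ \ell/n\ll\xi\ll1/M\ll\gamma\ll\zeta\ll\alpha\ll\eta\ll\beta\ll c.
\]
Put $N:=e(G)/\ell$ and $N_1:=\lceil\beta n^2/\ell\rceil$. Then $c^2n^2/(2\ell)\le N\le n^2/(2\ell)$.

\medskip\noindent\textbf{Step 1: adjustable cycles.}
If $q=1$, let $\cS:=\emptyset$. Suppose that $q=2$. Replacing each path of $\cP$ by an edge between its ends turns $G$ into a multigraph with even degrees, which has an even number of edges between the classes. Hence the number of switches has the parity of $e(G)$, and so of $N$. Move $N-N_1$ switches from $\cP$ to a new family $\cS$. Extend each of them at both ends by unused edges of $\Gamma$, so that every vertex is an end of at most $\xi n$ of the extended paths. This can be done greedily, since at most $4N/(\xi n)\le\eta n$ vertices are ever chosen $\xi n/2$ times or more. It uses at most $2\eta n$ edges at each vertex.

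Let $D$ be a digraph on $V(\Gamma)$, with all arcs inside classes and all in- and out-degrees at most $2\eta n$, such that any distinct $x,x'$ in the same class have at least $c\eta^2n/2$ vertices $y$ with $xy,yx'\in D$. A random choice with arc probability $\eta$ will do. By Lemma~\ref{lem:connect}, the unused part of $\Gamma$ contains edge-disjoint chains, one from $x$ to $y$ for each arc $xy$ of $D$, such that chains with a common end have disjoint interiors. Their union has maximum degree at most $35\sqrt\eta\,n$.

For each $4$-cycle $x_{i-1}a_ix_ib_i$ of each chain, add the path $a_ix_{i-1}b_i$ to $\cP$ with territory $\{x_{i-1},a_i,x_i,b_i\}$, and call the edges $a_ix_i,x_ib_i$ \emph{spare}. The territory of any other path is its vertex set. By edge-disjointness, every vertex lies in at most $n$ territories. Lemma~\ref{lem:cover}, applied in the part of $\Gamma$ outside $\cS$ and the chains, covers $\cP$ by $N_1$ cycles.

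Let $\Gamma_1$ be $\Gamma$ without the edges of $\cS$, the chains and these cycles. It is $(c/2)$-linked. Let $H_1$ be $\Gamma_1$ together with the spare edges. The uncovered edges of $G$ are those of $H_1$ and $\cS$.

To \emph{flip} a chain is to replace each of its three paths $a_ix_{i-1}b_i$ by $a_ix_ib_i$ on the cycle containing it. By Lemma~\ref{lem:cover}(a) and (b), we still have $N_1$ edge-disjoint $\ell$-cycles after flipping any set of chains. In the graph of uncovered edges, flipping the chain from $x$ to $y$ raises the degree of $x$ by two, lowers that of $y$ by two, and preserves all other degrees.

\medskip\noindent\textbf{Step 2: reserved vertices and target degrees.}
Put $k:=\lfloor\gamma n\rfloor$. As $k\le\alpha n^2/\ell$, there is an integer $s$ such that
\[
 N_0:=sk\qquad\text{and}\qquad N_2:=N-N_0-N_1\in[\alpha n^2/\ell,\,2\alpha n^2/\ell].
\]
Note that $2n/\ell\le s\le n/(\gamma\ell)$. Write
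\begin{equation}\label{eq:length}
 \ell=12+\ell_0+h(M+12)\qquad\text{with }30\le\ell_0<M+42,
\end{equation}
and put $L:=hM$. Then $\ell_0$ is odd and $\ell-L\le13\ell/M$.

Choose disjoint sets $Z_1,\dots,Z_5$ by putting each vertex of $\Gamma$ independently into each set with probability $\zeta$, and let $Z$ be their union. A vertex is interior to at most $5n^4$ walks of length $6$ with given ends. So, by McDiarmid's inequality, with probability more than $1/2$ we have $|Z|\le6\zeta n$ and $\Gamma_1$ is $(c\zeta^5/4)$-linked through every $Z_i$. By Markov's inequality, with probability at least $1/2$ at most $130\zeta N\le N_2$ paths of $\cS$ meet $Z$. Fix sets with all these properties. If $q=2$, let $\cS_0\subseteq\cS$ consist of $N_0$ switches that miss $Z$, and otherwise let $\cS_0:=\emptyset$.

Put $U:=V(\Gamma)\setminus Z$. We have $e(H_1)=\ell(N_0+N_2)-\sum_{P\in\cS}e(P)$, which is within $3\alpha n^2$ of $LN_0$. Hence, for each class, the sum of $d_{H_1}$ over its vertices in $U$ is within $7\alpha n^2$ of $2LN_0/q$. By scaling these degrees and rounding, we obtain integers $t(v)$, $v\in U$, which sum to $N_0$ on each class and satisfy
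\begin{equation}\label{eq:target}
 \Bigl|\frac{2L}{q}\,t(v)-d_{H_1}(v)\Bigr|\le\sqrt\alpha\,n,
 \qquad\text{and hence}\qquad
 \frac{cn}{5\ell}\le t(v)\le\frac{2n}{\ell}.
\end{equation}

\medskip\noindent\textbf{Step 3: the frame.}
Let $W$ be the set of vertices of $U$ in the first class. Among the vertices of $Z_5$ in that class, choose disjoint sets $J_0,\dots,J_{h+1}$ of size $s$ and a further $k$ vertices, called \emph{hubs}. There is room for them, since $(h+2)s+k\le2\gamma n$. The \emph{frame} consists of the following paths. Apart from the edges of $\cS_0$, they lie in $\Gamma_1$.
\begin{enumerate}
\item[(F1)] For every hub $w$ and every $u\in J_0\cup J_{h+1}$, there is a \emph{spoke} of length $6$ from $w$ to $u$. Its interior lies in $Z_3$ if $u\in J_0$, and in $Z_4$ otherwise.
\item[(F2)] For every \emph{stage} $i\in\{1,\dots,h\}$, there are $N_0$ \emph{entries} from $J_i$ to $W$ with interior in $Z_1$, and $N_0$ \emph{exits} from $W$ to $J_{i+1}$ with interior in $Z_2$, all of length $6$. Each $v\in W$ is an end of $t(v)$ of these entries and $t(v)$ of these exits. Each vertex of $J_i$ starts $k$ entries, which are otherwise disjoint. Each vertex of $J_{i+1}$ ends $k$ exits, which are otherwise disjoint.
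\item[(F3)] There are $N_0$ \emph{starters} of length $\ell_0$ from $J_0$ to $J_1$ with interior outside $Z$, and each vertex of $J_0\cup J_1$ lies on $k$ of them. If $q=2$, each contains its own member of $\cS_0$. For all $u\in J_1$ and $x\notin Z_5$, at most $\xi n$ starters ending at $u$ contain $x$.
\end{enumerate}
We obtain these from five applications of Lemma~\ref{lem:connect}, with $2\gamma$ in place of $\eta$ and with $Y=Z_1,Z_2,Z_3,Z_4,U$. The five edge sets are automatically disjoint. In each application, a vertex is an end of at most $k$ requests and the total length is at most $3n^2/M$.

The spokes need no further comment. To pair the ends in (F2), list each $v\in W$ consecutively $t(v)$ times and deal the list cyclically to the $s$ vertices of $J_i$ or $J_{i+1}$. As $t(v)\le s$, no pair is repeated. To get the required disjointness, each path has to avoid at most $5k$ vertices.

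For (F3), match $J_0$ to $J_1$. If $q=1$, join each matched pair by $k$ requests of length $\ell_0$. If $q=2$, divide $\cS_0$ at random into $s$ groups of size $k$, one for each pair. A vertex lies on at most $n$ switches and $n/s\le\ell$, so by \eqref{eq:chernoff} we may assume that it lies on at most $\xi n/2$ switches of each group. Join the two ends of each switch to its pair by two requests, one of length $6$ or $7$, making the total length $\ell_0$. The parities are right because $\ell_0$ is odd. Each new path avoids the part of its starter already chosen. For either value of $q$, it also avoids the vertices already interior to $\xi n/3$ or more of the new paths, of which there are at most $3N_0\ell_0/(\xi n)\le\gamma n$. This gives (F3).

All degrees in the frame are even, and it uses at most $\zeta n$ edges of $\Gamma_1$ at any vertex. By \eqref{eq:length}, it has $(\ell-L)N_0$ edges.

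\medskip\noindent\textbf{Step 4: the other edges at $Z$.}
Each vertex of $Z$ still has at least $cn/3$ unused edges of $H_1$ to $U$. Consider the paths of $\cS\setminus\cS_0$ and the unused edges of $H_1[Z]$. Extend each of them, at every end lying in $Z$, by an unused edge to a new vertex in $U$. Since $G$ has even degrees, an even number of unused edges now remains at each vertex of $Z$. Pair these into paths of length two.

The paths obtained in this step are $7\zeta$-attached to the unused part of $\Gamma_1[U]$, which is $(c/3)$-linked. If $q=2$, exactly $N_2$ of them are switches. By Lemma~\ref{lem:cover}, with $\alpha$ in place of $\beta$ and vertex sets as territories, we cover them by $N_2$ cycles.

\medskip\noindent\textbf{Step 5: correcting the degrees.}
Let $H_2\subseteq H_1[U]$ consist of the edges of $G$ outside the frame and the $N_1+N_2$ cycles. It has even degrees and exactly $LN_0$ edges, and it contains the spare edges of every chain that misses $Z$. The integers
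\[
 g(v):=\frac Lq\,t(v)-\frac12d_{H_2}(v),\qquad v\in U,
\]
therefore sum to zero on each class. By \eqref{eq:target} and Lemma~\ref{lem:cover}(c), we have $|g(v)|\le9\sqrt\alpha\,n$. Form a list of pairs $(x,x')$, each inside a class and with $g(x)>0>g(x')$, in which every $v$ occurs $|g(v)|$ times.

For each pair in turn, choose $y$ with $xy,yx'\in D$ and flip the two corresponding chains. We require that both chains miss $Z$ and have not yet been flipped, and that $y$ has been chosen fewer than $\alpha^{1/4}n$ times. As chains with a common end have disjoint interiors, the first requirement excludes at most $3|Z|$ vertices $y$. The other two exclude at most $20\alpha^{1/4}n$. Since $c\eta^2n/2$ vertices are available, a choice always exists. These flips turn $H_2$ into a graph $H\subseteq\Gamma[U]$ with $d_H(v)=2Lt(v)/q$ for every $v\in U$. It remains to decompose the union of $H$ and the frame.

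\medskip\noindent\textbf{Step 6: segments.}
Give $H$ an Eulerian orientation, and view its arcs as a bipartite graph between tails and heads. Split each copy of $v$ into $t(v)$ vertices of degree $L/q$. By K\"onig's theorem, $H$ decomposes into $L/q$ digraphs in which every $v$ has in- and out-degree $t(v)$. If $q=2$, divide each of them into the arcs leaving $W$ followed by the arcs entering $W$. In either case we obtain a sequence of $L$ digraphs, which we cut into $h$ blocks of $M$.

By \eqref{eq:target} and Lemma~\ref{lem:layers}, the $i$th block decomposes into $N_0$ paths of length $M$, with $t(v)$ starting and $t(v)$ ending at each $v\in W$. Continue these paths by the exits of stage $i$ in any way, and call the results \emph{tails}. Independently at each $v\in W$, join the entries of stage $i$ to the tails by a uniformly random bijection. This gives $N_0$ paths of length $M+12$ from $J_i$ to $J_{i+1}$, the \emph{segments} of stage $i$. We claim that some outcome has the following properties.
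\begin{enumerate}
\item[(S1)] Every $x\notin Z_5$ lies on at most $3Mn/\ell$ segments of stage $i$.
\item[(S2)] For every $u\in J_i$ and every set $Q$ of at most $\ell$ vertices outside $Z_5$, at most $\xi n$ segments starting at $u$ meet $Q$.
\item[(S3)] For all $u\in J_i$ and $u'\in J_{i+1}$, at most $\xi n$ segments go from $u$ to $u'$.
\end{enumerate}
Property (S1) always holds: a vertex $x\in U$ lies on at most $(M+1)t(x)$ segments, and a vertex of $Z_1\cup Z_2$ on at most $s$. For (S2), at most $\ell$ entries from $u$ meet $Q$. By (S1), at most $3Mn$ tails meet $Q$, and each is joined to an entry from $u$ with probability at most $5\ell/(cn)$. The entries from $u$ end at distinct vertices, so the number joined to such tails is a sum of independent indicators, with mean at most $15M\ell/c$. By \eqref{eq:chernoff}, it exceeds $\xi n/2$ with probability at most $e^{-\xi n/2}$. As $\ell/n\ll\xi$, there are at most $e^{\xi n/4}$ choices of $(u,Q)$. The same estimate, applied to the $k$ tails ending at $u'$, handles (S3). A union bound proves the claim.

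\medskip\noindent\textbf{Step 7: long paths.}
For $i=1,\dots,h+1$, we join the starters and the segments of stages $1,\dots,i-1$ into $N_0$ paths from $J_0$ to $J_i$ such that
\begin{equation}\label{eq:spread}
 \text{for all $u\in J_i$ and $x\notin Z_5$, at most $\sqrt\xi\,n$ paths ending at $u$ contain $x$.}
\end{equation}
For $i=1$ this follows from (F3). Suppose it has been done for some $i\le h$. At each $u\in J_i$, form a bipartite graph between the $k$ paths ending at $u$ and the $k$ segments starting at $u$, joining those that share only $u$. Any other common vertex lies outside $Z_5$. So, by (S2) and \eqref{eq:spread}, each vertex of this graph has at most $(M+11)\sqrt\xi\,n\le k/10$ non-neighbours on the other side, and there is a perfect matching. Choose one uniformly at random, independently for each $u$, and extend the paths.

Conditional on any at most $k/10$ edges of such a matching, a further edge $ab$ appears with probability at most $2/k$. Indeed, a matching containing $ab$ has at least $k/2$ unconditioned edges $a'b'$ such that $ab,a'b'$ can be exchanged for $ab',a'b$, and each matching without $ab$ arises from at most one exchange.

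Fix $u'\in J_{i+1}$ and $x\notin Z_5$. At most $n$ of the old paths contain $x$. Reveal their partners one at a time. By \eqref{eq:spread} and (S3), each is continued to $u'$ with conditional probability at most $2\xi n/k\le3\xi/\gamma$. Comparing with a binomial variable and using \eqref{eq:chernoff}, we see that more than $\sqrt\xi\,n/2$ of them reach $u'$ with probability at most $e^{-\sqrt\xi n/2}$. By (S1), at most $\xi n$ further paths acquire $x$ from their new segment. A union bound gives \eqref{eq:spread} for $i+1$.

\medskip\noindent\textbf{Step 8: closing the paths.}
We now have $N_0$ paths of length $\ell-12$ from $J_0$ to $J_{h+1}$. They cover all remaining edges except those of the spokes, and they miss $Z_3$, $Z_4$ and the hubs. Their pairs of ends form a $k$-regular bipartite multigraph. By K\"onig's theorem, it has a proper edge-colouring whose colours are the $k$ hubs. Close each path of colour $w$ with the two spokes from $w$ to its ends. This produces $\ell$-cycles and uses every spoke exactly once.
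\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A graph satisfying Dirac's condition is well connected, close to two cliques, or close to bipartite. This trichotomy is well known (see K\"uhn, Lapinskas and Osthus~\cite{KLO}), and it also underlies Taylor's treatment of even cycles~\cite{Taylor}. We need the following form.

\begin{lemma}\label{lem:cases}
Let $\nu\ll\mu\le1$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge n/2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is $\nu^5$-linked, with one class.
\item[(b)] Some cut $(X,Y)$ has $\bigl||X|-n/2\bigr|\le\mu n$ and $e(X,Y)\le\mu n^2$.
\item[(c)] Some cut $(X,Y)$ has $e(X)+e(Y)\le\mu n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $u$, let $X_1:=N(u)$, and let $X_{i+1}$ be the set of vertices with at least $\nu n$ neighbours in $X_i$. Every vertex of $X_6$ is joined to $u$ by at least $(\nu n)^5$ walks of length $6$. If $|X_i|\ge(1/2+\nu)n$, then all later sets equal $V(G)$. So if (a) fails, there is a vertex $u$ with $|X_i|\le(1/2+\nu)n$ for $i\le3$.

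For $i=1,2$, at most $\nu n^2$ pairs in $X_i\times(V(G)\setminus X_{i+1})$ are adjacent. It follows that $|X_{i+1}|\ge(1/2-3\nu)n$, and that at most $2\nu n^2$ pairs in $X_i\times X_{i+1}$ are non-adjacent. A pair with one vertex in $X_i\cap X_{i+1}$ and one in $X_i\setminus X_{i+1}$ is of one of these two kinds, when suitably ordered. Hence one of these two sets has at most $15\nu n$ vertices. If it is $X_i\setminus X_{i+1}$ for some $i$, then (b) holds with $X=X_i$. Otherwise $X_1$ and $X_2$ each span at most $16\nu n^2$ edges and together miss at most $18\nu n$ vertices, so (c) holds with $X=X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the converse. Suppose that $G$ has a $C_\ell$-decomposition and that $|S|\le2n/\ell<\ell$. Then every cycle meets $A\cup B$. Cut the cycles into \emph{pieces} at their vertices in $A\cup B$; the two ends of a piece may coincide. The \emph{weight} of a piece is its length plus the number of its ends in $A$. Every cycle has odd total weight, and so has a piece of odd weight. Exactly $e(A)+e(B)$ pieces of length one have odd weight. A component $K$ of $G[S]$ is traversed by $p:=\frac12e(K,A\cup B)$ pieces, of total weight $e(K)+2p+e(K,A)$. They can all have odd weight only if $e(K)+e(K,A)-p$ is even, that is, only if $K$ is not counted by $o(A,B,S)$. So there are at most $\sigma(A,B,S)$ cycles, which proves \eqref{eq:main}.

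Now assume \eqref{eq:main}. Put $c_0:=10^{-4}$, choose $1/C\ll\nu\ll\mu\ll\theta\ll\eta\ll c_0$, and apply Lemma~\ref{lem:cases}. In case (a), Theorem~\ref{thm:linked} applies with $c=\nu^5$ and $\cP=\emptyset$.

\medskip\noindent\textbf{Case (b).}
Let $V_1$ be the set of vertices with fewer than $\theta n$ neighbours in $Y$, let $V_2$ be the set of those with fewer than $\theta n$ neighbours in $X$, and let $T$ be the rest. At most $2\mu n/\theta\le\theta^3n$ vertices lie in $T\cup(V_1\setminus X)\cup(V_2\setminus Y)$. Consequently $e(V_1,V_2)\le2\theta^3n^2$, each vertex of $T$ has at least $\theta n/2$ neighbours in each $V_i$, and each vertex of $V_i$ has at most $2\theta n$ neighbours outside $V_i$. As $|V_i|\le(1/2+\theta)n$, each $G[V_i]$ is $0.02$-linked with one class.

A \emph{bridge} is an edge between $V_1$ and $V_2$, or a path of length two from $V_1$ to $V_2$ through $T$. We reserve four edge-disjoint bridges, forming two vertex-disjoint pairs. If $|T|\ge2$, take them through two vertices of $T$. If $|T|\le1$, then $\delta(G)\ge n/2$ forces every vertex of the smaller $V_i$ to have a neighbour in the other, and we take a matching of size four.

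Extend each edge inside $T$ to a path of length three with both ends in $V_1$, using unused edges. An even number of edges now remains at each $v\in T$. If an odd number of them go to $V_1$, form one bridge through $v$ whose pair of ends differs from that of every other bridge. This is possible because there are at least $\theta^2n^2/5$ candidates. Pair the other edges at $v$ into paths of length two with both ends in the same $V_i$.

Consider the bridges just formed together with the unreserved edges between $V_1$ and $V_2$. Their number is even, since an even number of edges leave $V_1$. Pair them arbitrarily. Two paired bridges either share just one end or are disjoint. In the first case their union is a path with both ends in one $V_i$. In the second, we request a path of length $6$ in $G[V_2]$ between their ends, which will give a path of length at most $10$ with both ends in $V_1$. Let $\cP_i$ be the family of all resulting paths with both ends in $V_i$, including those of the previous paragraph.

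Complete each reserved pair to an $\ell$-cycle by one request in each $G[V_i]$. The two requests in $G[V_1]$ may have any lengths in $[6,\ell-10]$, so we choose their sum to be congruent to $e(V_1)+\sum_{P\in\cP_1}e(P)$ modulo $\ell$. Serve all requests by Lemma~\ref{lem:connect} with $20\theta$ in place of $\eta$, and let $\Gamma_i$ be what remains of $G[V_i]$. Then $\Gamma_i$ is $c_0$-linked and $\cP_i$ is $\eta$-attached to it.

Let $G_i$ be the union of $\Gamma_i$ and $\cP_i$. Then $G$ is the edge-disjoint union of $G_1$, $G_2$ and two $\ell$-cycles. We arranged that $\ell\mid e(G_1)$, so also $\ell\mid e(G_2)$. A vertex outside $V_i$ has even degree in $G_i$. As $V_1$ and $V_2$ are disjoint and $G$ has even degrees, both $G_i$ have even degrees. Theorem~\ref{thm:linked} decomposes them.

\medskip\noindent\textbf{Case (c).}
We may take $(X,Y)$ to be a maximum cut, so every vertex has at least $n/4$ neighbours across it. Since $e(X,Y)\ge(1/4-\mu)n^2$, both parts have size at most $(1/2+\sqrt\mu)n$. Also $e(G)\le0.3n^2$. Let $T$ be the set of vertices with at least $\sqrt\mu\,n$ neighbours in their own part, and let $R\subseteq T$ consist of those with at least $n/5$. Then $|T|\le2\sqrt\mu\,n$.

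Put $X':=X\setminus R$ and $Y':=Y\setminus R$. For $v\in R$, let $x_v,y_v,r_v$ be its numbers of neighbours in $X',Y',R$, respectively. Thus $x_v,y_v\ge n/5-|R|$. Apply Lemma~\ref{lem:tutte} to $G[R]$ and the integers
\[
 f(v):=\tfrac12(x_v-y_v+r_v),
\]
obtaining $F$, $(A_0,B_0,S)$ and $o$. We divide all edges not joining $X'$ to $Y'$ into paths as follows.
\begin{itemize}
\item Each edge inside $X'$ or $Y'$ is a path by itself.
\item Each edge inside $R$ is extended to a path of length three. Both its ends lie in $X'$ if the edge is in $F$, and both lie in $Y'$ otherwise.
\item At each $v\in R$ there remain $x_v-d_F(v)$ edges to $X'$ and $y_v-r_v+d_F(v)$ edges to $Y'$. We pair them into paths of length two, as many as possible joining $X'$ to $Y'$.
\end{itemize}
The number of paths of length two from $X'$ to $Y'$ through $v$ is
\[
 \min\{x_v-d_F(v),\,y_v-r_v+d_F(v)\}=\tfrac12(x_v+y_v-r_v)-|f(v)-d_F(v)|,
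\]
and this is at least $0.19n$. With respect to the classes $X'$ and $Y'$, the total number of switches is therefore
\begin{equation}\label{eq:count}
 m:=e(X')+e(Y')+\frac12\sum_{v\in R}(x_v+y_v)-\sum_{v\in R}|f(v)-d_F(v)|\ \ge\ 0.19n|R|.
\end{equation}

We claim that $m\ge e(G)/\ell$. This follows from \eqref{eq:count} if $|R|>2n/\ell$. Otherwise $|S|\le2n/\ell$, and we put $A:=X'\cup A_0$ and $B:=Y'\cup B_0$. For every component $K$ of $G[S]$, we have
\[
 f(K)+e(K,B_0)=e(K)+\tfrac12\bigl(e(K,A)-e(K,B)\bigr)+2e(K,B_0),
\]
so $o=o(A,B,S)$. Substituting the definition of $f$ in Lemma~\ref{lem:tutte} gives
\begin{align*}
 \sum_{v\in R}|f(v)-d_F(v)|
 ={}&\frac12\sum_{v\in B_0}(x_v-y_v)+\frac12\sum_{v\in A_0}(y_v-x_v)\\
 &-e(A_0)-e(B_0)-\tfrac12e(S,A_0\cup B_0)+o.
\end{align*}
Inserting this in \eqref{eq:count} yields $m=\sigma(A,B,S)$, and the claim follows from \eqref{eq:main}.

Finally, extend each path, at every end lying in $T\setminus R$, by an unused cross edge to a new vertex outside $T$. A vertex of $T\setminus R$ is an end of at most $n/5+|R|$ paths and has at least $0.3n-|T|$ such edges, so at least $0.09n$ of them stay unused. Let $\Gamma$ consist of the unused edges between $X'$ and $Y'$. Every vertex outside $T$ has at least $0.495n$ neighbours outside $T$ in $\Gamma$. Two such vertices of the same class have at least $0.48n$ common neighbours. Hence $\Gamma$ is $c_0$-linked, as $0.09^2\cdot0.495^2\cdot0.48>c_0$. No vertex is an end of more than $\sqrt\mu\,n+2|T|\le\eta n$ of the extended paths, which have length at most five and include $m$ switches. Theorem~\ref{thm:linked} completes the proof.
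\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that $\eps\le1$. For (i), consider a partition with $|S|\le2n/\ell$. Then $e(S,A\cup B)\ge|S|n/3$ and $o(A,B,S)\le|S|$. For large $C$, the hypothesis gives
\[
 \ell\sigma(A,B,S)-e(G)\ge\eps\,e(S,A\cup B)-e(S)-\ell|S|\ge|S|\Bigl(\frac{\eps n}3-\frac n\ell-\ell\Bigr)\ge0.
\]

Condition (ii) says that $\sum_{uv\in E(G)}(z_u+z_v)^2\ge\frac2\ell\sum_vd(v)z_v^2$ for every real vector $z$. Taking $z=1,-1,0$ on $A,B,S$, respectively, gives \eqref{eq:necessary} with $(\ell-2)/4$ in place of $(\ell-2)/2$. So (ii) implies (i).

Under (iii), the uniform distributions on any two neighbourhoods $N(u)$ and $N(v)$ have common mass at least
\[
 \frac{d(u)+d(v)-n}{\max\{d(u),d(v)\}}\ge2-\frac{n}{\delta(G)}\ge\frac2\ell.
\]
One step of the random walk thus multiplies $\max z-\min z$ by at most $1-2/\ell$. Taking $z$ to be an eigenvector for $\lambda_{\min}(G)$ gives (ii).

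For (iv), suppose that $(A,B,S)$ violates \eqref{eq:main}. Add $S$ to whichever of $A$ and $B$ receives fewer edges from it. The number of edges not crossing the resulting cut is at most $\sigma(A,B,S)+|S|+e(S)<e(G)/\ell+3n^2/\ell^2$, contrary to (iv).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Fix a large odd $\ell$. The constant in Corollary~\ref{cor:main}(ii) cannot be lowered, since the proof of (iii) would then contradict the lower bound in Theorem~\ref{thm:known}. Nor can $n/2$ be replaced by $(n-3)/2$. To see this, take $m$ odd with $\ell\mid2m+1$, and consider the disjoint union of $K_m$ and a copy of $K_{m+1}$ with a perfect matching removed. This graph is $C_\ell$-divisible and satisfies (ii), but $\ell\nmid\binom m2$.

The set $S$ is genuinely needed, as we see from variants of the multipartite examples in~\cite{BDHMM}. Let $G$ be the join of $K_{a,a}$, with parts $A$ and $B$, and a graph $F$ on a set $S$ of $s$ vertices. First let $s$ be even, let $a=(\ell-2)s$, and let $F$ consist of $\ell$ disjoint triangles and isolated vertices. Then $G$ is $C_\ell$-divisible. It is a nonnegative combination of triangles with edge weights $\ell-2,1,1$. These are closed walks of length $\ell$, so $G$ satisfies \eqref{eq:necessary} for every partition. However, a decomposition would have $as+3$ cycles, each using at least two of the $2as$ edges leaving $S$. Hence Corollary~\ref{cor:main}(i) fails for $\eps=0$.

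Next let $s\equiv1\pmod{2\ell}$ be large, let $a=(\ell-2)s+2\ell$, and let $F=K_s$. Then $G$ is $C_\ell$-divisible and violates \eqref{eq:necessary}, although $(1-1/\ell)e(G)-n^2/4\ge s^2/5\ge n^2/(20\ell^2)$. So the term $3n^2/\ell^2$ in Corollary~\ref{cor:main}(iv) has the right order.

Our argument needs long cycles to accommodate the frame and the adjustable paths, and it gives no information on short ones. We leave open whether, for every fixed odd $\ell\ge5$, all large $C_\ell$-divisible graphs with $\delta(G)\ge n/2$ and $\lambda_{\min}(G)\ge-1+2/\ell$ have a $C_\ell$-decomposition.

\begin{thebibliography}{99}

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{Benes} V.~E. Bene\v{s}, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, New York, 1965.

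\bibitem{BHLMT} J.~Bensmail, A.~Harutyunyan, T.-N. Le, M.~Merker and S.~Thomass\'e, A proof of the Bar\'at--Thomassen conjecture, \emph{J. Combin. Theory Ser. B} 124 (2017), 39--55.

\bibitem{BDHMM} D.~Bryant, P.~Dukes, D.~Horsley, B.~Maenhaut and R.~Montgomery, On decomposition thresholds for odd-length cycles and other tripartite graphs, \emph{J. Combin. Theory Ser. B} 180 (2026), 94--110.

\bibitem{DP} M.~Delcourt and L.~Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178, 2026.

\bibitem{GH} B.~Granet and D.~Horsley, Determining decomposition thresholds for long odd cycles, arXiv:2606.21548, 2026.

\bibitem{GHS} B.~Granet, D.~Horsley and J.~N. Santrio, A note on decompositions into 3-chromatic graphs, arXiv:2610.41266, 2026.

\bibitem{HHW} J.~Hou, C.~Hu and H.~Wang, On decomposition thresholds for odd cycles, arXiv:2610.23471, 2026.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

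\bibitem{JK} F.~Joos and M.~K\"uhn, Fractional cycle decompositions in hypergraphs, \emph{Random Structures Algorithms} 61 (2022), 425--443.

\bibitem{KMO} D.~Y. Kang, A.~Methuku and P.~Oviedo, Sharp Dirac thresholds for the generalized Oberwolfach problem, arXiv:2612.21546, 2026.

\bibitem{KLO} D.~K\"uhn, J.~Lapinskas and D.~Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, \emph{Combin. Probab. Comput.} 22 (2013), 394--416.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{Taylor} A.~Taylor, On the exact decomposition threshold for even cycles, \emph{J. Graph Theory} 90 (2019), 231--266.

\end{thebibliography}

\end{document}
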